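\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\db}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The cutting identity for the Loewner energy\\ via the unit tangent field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cutting identity of Viklund and Wang expresses the Loewner energy of a Jordan curve as the Dirichlet energy gained by a function in the plane when it is cut along the curve. We give a short proof based on the theorems of Stokes and Plancherel. It needs no continuity property of the Loewner energy, no Teichm\"uller theory, and no trace theorem on rough curves. A related argument proves the converse theorem on isometric welding without assuming the $H^{1/2}$ characterization of the Weil--Petersson class.
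\end{abstract}

\section{Introduction}

Consider a Jordan curve $\eta$ on the Riemann sphere that passes through $\infty$. Call its complementary domains $H$ and $H^*$, and choose conformal maps $f:\HH\to H$ and $g:\HH^*\to H^*$ from the upper and lower half-planes, both fixing $\infty$. For a function $\varphi$ on an open set $\Omega\subset\C$, put
\[
\D_\Omega(\varphi):=\frac1\pi\int_\Omega|\nabla\varphi|^2\,dz^2,
\]
where $dz^2$ is area measure, and let $\E(\Omega)$ consist of the real functions whose weak gradient is in $L^2(\Omega)$.

The \emph{Loewner energy} $I^L(\eta)$ was introduced by Rohde and Wang \cite{RW} in terms of the Loewner driving function of $\eta$. Wang \cite[Theorem~6.1]{W} proved that, as an identity in $[0,\infty]$,
\begin{equation}\label{eq:IL}
I^L(\eta)=\D_\HH(\log|f'|)+\D_{\HH^*}(\log|g'|).
\end{equation}
As in \cite{VW1}, this formula is the starting point. We use nothing else about $I^L$, so the reader may take it as the definition. The curves of finite energy are the Weil--Petersson quasicircles studied in \cite{TT,Shen}, but their theory will not be needed.

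\subsection{Cutting and welding}

The purpose of this paper is to give an elementary proof of the following theorem of Viklund and Wang \cite[Theorem~1.1]{VW1}, a deterministic counterpart of Sheffield's quantum zipper \cite{Sheffield}.

\begin{thm}[Cutting]\label{thm:cut}
For every Jordan curve $\eta$ through $\infty$ and every $\varphi\in\E(\C)$, the functions
\begin{equation}\label{eq:uv}
u=\varphi\circ f+\log|f'|,\qquad v=\varphi\circ g+\log|g'|
\end{equation}
satisfy, in $[0,\infty]$,
\begin{equation}\label{eq:cut}
\D_\C(\varphi)+I^L(\eta)=\D_\HH(u)+\D_{\HH^*}(v).
\end{equation}
\end{thm}

The proof uses the unit vector field $X$ tangent to the images of horizontal lines under $f$ and $g$. If $\eta$ has finite energy, then $X$ tends to the unit tangent of $\eta$ from either side, so its derivative has no singular part on the curve. It therefore has a phase $\theta\in\E(\C)$, and \eqref{eq:cut} becomes the classical identity $4\|\db w\|_2^2=\|\nabla w\|_2^2$ for $w=\varphi-i\theta$. The complete argument consists of Lemmas~\ref{lem:dbar} and~\ref{lem:bdry} and Section~\ref{sec:cut}.

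Starting instead from $u$ and $v$, one can find $w$ by solving a $\db$-equation. This leads to a new proof of the converse \cite[Theorem~1.2]{VW1}, see Section~\ref{sec:weld}.

\begin{thm}[Isometric conformal welding]\label{thm:weld}
Given $u\in\E(\HH)$ and $v\in\E(\HH^*)$, there is a unique increasing homeomorphism $h$ of $\R$ that fixes $0$ and carries $e^u dx$ to $e^v dx$. There is a triple $(\eta,f,g)$ as above with $g^{-1}\circ f=h$ on $\R$, unique up to complex affine maps. The energy $I^L(\eta)$ is finite, and exactly one $\varphi\in\E(\C)$ satisfies \eqref{eq:uv} and \eqref{eq:cut}.
\end{thm}

\subsection{Discussion of earlier proofs}

In \cite{VW1}, Theorem~\ref{thm:cut} is proved first for smooth curves, where the cross terms cancel because the two sides of $\eta$ have opposite geodesic curvatures. A general curve is then approximated by the equipotentials $f(\R+iy)$. Each of these has its own conformal map on the far side, and the main difficulty is to bound the energies of these new maps. The bound comes from the continuity of the universal Liouville action on the Weil--Petersson Teichm\"uller space \cite{TT}, combined with the identification of that action with $I^L$ for bounded curves and with M\"obius invariance. In our proof only the given maps $f$ and $g$ appear, and the boundary terms involve the tangent instead of the curvature. As a result, one application of the Cauchy--Schwarz inequality justifies the passage to the boundary.

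The idea of replacing $\log|f'|$ by its conjugate is also due to Viklund and Wang. It underlies their flow-line and complex identities, see \cite{VW1} and \cite[Proposition~1.5]{VW2}. In particular, the conclusion of our Proposition~\ref{prop:phase} is contained in \cite[Theorem~3.10]{VW1}. The proof there relies on the chord-arc property, Jones' extension theorem, and Jonsson--Wallin traces, and the branches of $\arg f'$ and $\arg g'$ must be matched along the curve (on this point see \cite[Section~3.2]{Wsurvey}). Gluing the bounded, single-valued field $X$ avoids all of these steps. Fields of this kind occur as harmonic moving frames in the work of Michelat and Wang \cite{MW}, who build on work of Laurain and Petrides. The step from $X$ to $\theta$ is the standard lifting argument for circle-valued Sobolev maps \cite{BZ,Carbou,BBM}, which we reproduce.

The proof of Theorem~\ref{thm:weld} in \cite{VW1} uses the same trace theory, together with the theorem that $\log h'\in H^{1/2}$ characterizes the Weil--Petersson class \cite{Shen,ST,STW}. We need only the classical welding theorem for quasisymmetric maps. Like Shen \cite{Shen}, we treat the differentiated welding equation as a linear problem for $\log f'$ and $\log g'$. This is a jump problem on a quasicircle, of the kind studied by Schippers and Staubach \cite{SS}. The device of obtaining the logarithm of a derivative from a $\db$-equation is familiar from \cite[Chapter~V]{Ahlfors}.

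\bigskip
\noindent\textbf{Conventions:} We write $z=x+iy$ and $\db=(\partial_x+i\partial_y)/2$, and identify functions that agree almost everywhere. By Carath\'eodory's theorem, $f$ and $g$ extend to homeomorphisms between the closures. Their restrictions to $\R$ run through $\eta$ in the same direction, with $H$ on the left. Statements made for $\HH$ will also be used for $\HH^*$.

\section{Preliminaries}

\subsection{The $\db$-operator}

Let $\E(\C;\C)=\E(\C)+i\E(\C)$, and note that $\D_\C(w)=\D_\C(\Re w)+\D_\C(\Im w)$. Recall the Poincar\'e lemma: a $1$-form on $\C$ with $L^2$ coefficients is closed in the sense of distributions if and only if it equals $dw$ for some $w\in\E(\C;\C)$. The following lemma is a well-known form of the unitarity of the Beurling transform.

\begin{lemma}\label{lem:dbar}
The operator $\db$ maps $\E(\C;\C)$ onto $L^2(\C)$, and
\[
\D_\C(w)=\frac4\pi\int_\C|\db w|^2\,dz^2,\qquad w\in\E(\C;\C).
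\]
\end{lemma}

\begin{proof}
A pair $p=(p_1,p_2)$ of $L^2$ functions is a gradient $\nabla w$ if and only if its Fourier transform satisfies $\xi_2\hat p_1=\xi_1\hat p_2$, that is, $\hat p(\xi)=m(\xi)\,\xi/|\xi|$ for some $m\in L^2$. The transform of $2\db w=p_1+ip_2$ is then $m$ times the unimodular function $(\xi_1+i\xi_2)/|\xi|$. Both claims follow from Plancherel's theorem.
\end{proof}

\subsection{Boundary values}

\begin{lemma}\label{lem:bdry}
Let $F$ be continuous on $\HH\cup\R$ and holomorphic in $\HH$, with $F'$ nowhere zero. Suppose that $F'$ and $F''/F'$ are square integrable on bounded subsets of $\HH$. Then $F|_\R$ is locally absolutely continuous, and $F'(\cdot+iy)\to(F|_\R)'$ in $L^1_\loc(\R)$ as $y\to0+$.
\end{lemma}

\begin{proof}
If $J$ is a bounded interval, $0<s<t$, and $Q=J\times(s,t)$, then
\begin{equation}\label{eq:CS}
\int_J|F'(x+it)-F'(x+is)|\,dx\le\int_Q|F''|\,dz^2\le\|F'\|_{L^2(Q)}\,\|F''/F'\|_{L^2(Q)}.
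\end{equation}
The right-hand side tends to $0$ as $s,t\to0$, so $F'(\cdot+iy)$ converges in $L^1_\loc$. Since $F(\cdot+iy)\to F|_\R$ locally uniformly, the limit is the weak derivative of $F|_\R$.
\end{proof}

\subsection{Conformal welding}\label{sec:prelweld}

This subsection is used only for Theorem~\ref{thm:weld}.

A function of finite Dirichlet energy on $\HH$ is in $W^{1,2}$ of every rectangle resting on $\R$, and so has a trace in $L^2_\loc(\R)$, denoted by the same letter. If the function is continuous in $\HH$, the trace is its vertical limit almost everywhere. By the Dirichlet principle, the trace of any $u\in\E(\HH)$ is also the trace of $\Re\ell$ for a holomorphic $\ell$ with $\ell'\in L^2(\HH)$.

An increasing homeomorphism $h$ of $\R$ is \emph{quasisymmetric} if there is $K$ such that $|h(J)|\le K|h(J')|$ for all adjacent intervals $J,J'$ of equal length. We use the following classical facts \cite{Ahlfors,AIM,LV}. Quasisymmetric maps form a group. For each such $h$ there is a triple $(\eta,f,g)$ with $g^{-1}\circ f=h$, unique up to complex affine maps, and $\eta=\Psi(\R)$ for a quasiconformal homeomorphism $\Psi$ of $\C$. Quasiconformal changes of variable preserve null sets and the class of continuous $W^{1,2}_\loc$ functions, and change Dirichlet integrals by a bounded factor.

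It follows that such a curve $\eta$ has zero area and is \emph{removable} in this sense: if $\Phi$ is continuous on $\C$ and holomorphic off $\eta$, and $\Phi'$ is square integrable on bounded subsets of $\C\sm\eta$, then $\Phi$ is entire. Indeed, $\Phi\circ\Psi$ is continuous and has finite energy on bounded subsets of $\C\sm\R$, so it is in $W^{1,2}_\loc(\C)$. Hence so is $\Phi$, and Weyl's lemma applies.

\begin{lemma}\label{lem:exp}
Let $\ell$ be holomorphic in $\HH$ with $\ell'\in L^2(\HH)$, and let $F$ be any primitive of $e^\ell$.
\begin{enumerate}
\item[(i)] $F'$ is square integrable on bounded subsets of $\HH$, $F$ extends continuously to $\HH\cup\R$, and $F(x)-F(0)=\int_0^xe^{\ell}$ for $x\in\R$.
\item[(ii)] $x\mapsto\int_0^x|e^\ell|$ is a quasisymmetric homeomorphism of $\R$.
\item[(iii)] As $R\to\infty$, $F_R(z):=F(Rz)/(RF'(iR))$ tends to $z$ uniformly on compact subsets of $\HH\cup\R$.
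\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell=\sum a_n\zeta^n$ with $\zeta=(z-i)/(z+i)$, so that $E:=\frac1\pi\int_\HH|\ell'|^2dz^2=\sum n|a_n|^2$. Since $|a_n\zeta^n|\le n|a_n|^2+|\zeta|^{2n}/(4n)$ for $n\ge1$,
\begin{equation}\label{eq:growth}
e^{|\ell(z)-\ell(i)|}\le e^E(1-|\zeta|^2)^{-1/4}=e^E\Big(\frac{|z+i|^2}{4y}\Big)^{1/4}.
\end{equation}

(i) By \eqref{eq:growth}, $|F'|=O(y^{-1/4})$ on bounded sets. Thus $F'$ is square integrable there, and $F(\cdot+iy)$ converges locally uniformly as $y\to0+$. Now apply Lemma~\ref{lem:bdry}.

(ii) Let $d\mu=|e^\ell|dx$, and let $J,J'$ be adjacent intervals of equal length. To bound $\mu(J)/\mu(J')$ in terms of $E$, we may make a real affine change of variable and subtract a constant from $\ell$, so that $J\cup J'=[-1,1]$ and $\ell(i)=0$. Then \eqref{eq:growth} and \eqref{eq:CS}, with $t=1$ and $s\to0$, give $\int_{-1}^1|e^{\ell}|\le C$ with $C=C(E)$. The same bound holds for $-\ell$, so $1\le\mu(J')\int_{J'}|e^{-\ell}|\le C\mu(J')$. Hence $\mu(J)\le C^2\mu(J')$. In particular $\mu[0,2R]\ge(1+C^{-2})\mu[0,R]$ for all $R>0$, so $\mu[0,\infty)=\infty$, and likewise $\mu(-\infty,0]=\infty$.

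(iii) We have $F_R'=e^{\ell_R}$, where $\ell_R(z)=\ell(Rz)-\ell(iR)$. The energy of $\ell_R$ on any compact subset of $\HH$ tends to $0$, and $\ell_R(i)=0$, so $F_R'\to1$ locally uniformly in $\HH$. By \eqref{eq:growth} for $\ell_R$, we have $|F_R'|=O(y^{-1/4})$ on bounded sets, uniformly in $R$. By \eqref{eq:growth} for $\ell$, we have $1/|F'(iR)|=O(R^{1/4})$, so $F_R(0)\to0$. The claim follows by integrating $F_R'-1$ along the polygonal path with vertices $0$, $i$, $x+i$, $x+iy$.
\end{proof}

\section{Proofs of main results}

\subsection{Cutting identity}\label{sec:cut}

With any choice of continuous branches, define real functions $\sigma,\tau$ on $\C\sm\eta$ by
\[
\sigma+i\tau=
\begin{cases}
(\log f')\circ f^{-1}&\text{in }H,\\
(\log g')\circ g^{-1}&\text{in }H^*.
\end{cases}
\]
Since $\sigma+i\tau$ is holomorphic, \eqref{eq:IL} and the conformal invariance of the Dirichlet integral give
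\begin{equation}\label{eq:st}
I^L(\eta)=\D_{\C\sm\eta}(\sigma)=\D_{\C\sm\eta}(\tau).
\end{equation}

\begin{prop}\label{prop:phase}
If $I^L(\eta)<\infty$, then $\eta$ has zero area and there is $\theta\in\E(\C)$ with $d\theta=d\tau$ on $\C\sm\eta$.
\end{prop}

\begin{proof}
By \eqref{eq:IL}, $f''/f'\in L^2(\HH)$. For bounded $Q\subset\HH$, the integral $\int_Q|f'|^2dz^2$ is the area of the bounded set $f(Q)$. So Lemma~\ref{lem:bdry} applies to $f$, and similarly to $g$. In particular $\eta$ is locally rectifiable and has zero area.

Let $X=e^{i\tau}$ and $\omega=d\tau$, computed classically off $\eta$. By \eqref{eq:st}, $\omega\in L^2(\C)$. We claim that
\begin{equation}\label{eq:dX}
dX=iX\omega\quad\text{in the sense of distributions on }\C.
\end{equation}
Let $\alpha$ be a smooth compactly supported $1$-form on $\C$. For a point $z$ and a tangent vector $t\in\C$, set
\[
P(z,t)=\frac{t}{|t|}\,\alpha_z(t),\qquad P(z,0)=0.
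\]
This function is positively homogeneous of degree one in $t$, and
\begin{equation}\label{eq:Lip}
|P(z,t)-P(z',t')|\le C_\alpha\big(|t-t'|+|t|\,|z-z'|\big).
\end{equation}
The form $f^*(X\alpha)=(f'/|f'|)f^*\alpha$ is smooth in $\HH$, and it vanishes outside a bounded set because $f(\infty)=\infty$. Stokes' theorem on the half-plane $\HH+iy$, $y>0$, gives
\[
\int_{f(\HH+iy)}(iX\omega\wedge\alpha+X\,d\alpha)=\int_\R P\big(f(x+iy),f'(x+iy)\big)\,dx.
\]
Let $y\to0+$. The integrand on the left is integrable over $\C$, and on the right we use Lemma~\ref{lem:bdry} and \eqref{eq:Lip}. We obtain
\[
\int_H(iX\omega\wedge\alpha+X\,d\alpha)=\int_\R P\big(f(x),f'(x)\big)\,dx=\int_\eta P\big(z,T(z)\big)\,|dz|,
\]
where $T$ is the unit tangent of $\eta$, defined almost everywhere for arclength. The last step is the absolutely continuous change of variable $s=\int_0^x|f'|$ together with the homogeneity of $P$. The same computation for $g$ gives the negative of the last integral, since $g|_\R$ runs through $\eta$ in the same direction as $f|_\R$ while $\partial\HH^*$ is oriented from right to left. Adding the two yields $\int_\C(iX\omega\wedge\alpha+X\,d\alpha)=0$, which is \eqref{eq:dX}.

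Thus $X\in W^{1,2}_\loc(\C)$ and $i\omega=\bar X\,dX$. The identity $d(\bar X\,dX)=d\bar X\wedge dX$ holds for smooth functions, and therefore, by mollification, in the sense of distributions for functions in $W^{1,2}_\loc$. Consequently
\[
i\,d\omega=(-i\bar X\omega)\wedge(iX\omega)=\omega\wedge\omega=0.
\]
By the Poincar\'e lemma, the real form $\omega$ equals $d\theta$ for some $\theta\in\E(\C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
By conformal invariance, the right-hand side of \eqref{eq:cut} equals $\D_{\C\sm\eta}(\varphi+\sigma)$. If $I^L(\eta)=\infty$, this is infinite by \eqref{eq:st}, since $\nabla\varphi\in L^2$.

Otherwise, take $\theta$ from Proposition~\ref{prop:phase}. As $\sigma+i\tau$ is holomorphic off the null set $\eta$, we have $\db\sigma=-i\db\theta$ almost everywhere. Moreover, $|\nabla a|=2|\db a|$ for any real function $a$. Lemma~\ref{lem:dbar} now gives
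\[
\D_{\C\sm\eta}(\varphi+\sigma)=\frac4\pi\int_\C|\db(\varphi-i\theta)|^2\,dz^2=\D_\C(\varphi)+\D_\C(\theta),
\]
and $\D_\C(\theta)=I^L(\eta)$ by \eqref{eq:st}.
\end{proof}

\subsection{Isometric welding}\label{sec:weld}

In the proof above, $w=\varphi-i\theta$ satisfies $\db w=\db(u\circ f^{-1})$ in $H$, and $u-w\circ f$ equals $\log f'$ up to a constant. We now use the first relation to define $w$ and deduce the second.

\begin{proof}[Proof of Theorem~\ref{thm:weld}]
By Lemma~\ref{lem:exp}(ii), the maps $h_u(x)=\int_0^xe^u$ and $h_v(x)=\int_0^xe^v$ are quasisymmetric homeomorphisms of $\R$. The required isometry is $h=h_v^{-1}\circ h_u$. It is quasisymmetric, and both $h$ and $h^{-1}$ preserve null sets. The existence and uniqueness of $(\eta,f,g)$ follow from Section~\ref{sec:prelweld}.

It is enough to find $\varphi\in\E(\C)$ satisfying \eqref{eq:uv}. Indeed, \eqref{eq:uv} determines $\varphi$ off the null set $\eta$, and Theorem~\ref{thm:cut} then gives \eqref{eq:cut}, so that $I^L(\eta)<\infty$.

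By Lemma~\ref{lem:dbar} there is $w\in\E(\C;\C)$ with
\[
\db w=\db(u\circ f^{-1})\ \text{ in }H,\qquad \db w=\db(v\circ g^{-1})\ \text{ in }H^*.
\]
By Weyl's lemma, $u-w\circ f$ and $v-w\circ g$ are holomorphic, and they have finite Dirichlet energy. Using Lemma~\ref{lem:exp}(i), define $F$ on $\HH\cup\R$ and $G$ on $\HH^*\cup\R$ by
\begin{equation}\label{eq:FG}
F'=e^{u-w\circ f},\qquad G'=e^{v-w\circ g},\qquad F(0)=G(0)=0.
\end{equation}

The traces of $w\circ f$ and $w\circ g$ satisfy
\begin{equation}\label{eq:match}
w\circ f=(w\circ g)\circ h\quad\text{a.e.\ on }\R.
\end{equation}
To see this, let $w_n$ be mollifications of $w$. They are continuous, so they satisfy \eqref{eq:match}. We have $w_n\circ f\to w\circ f$ in Dirichlet energy and in $L^2_\loc(\HH)$, and hence, by the Poincar\'e inequality, in $W^{1,2}$ of every rectangle resting on $\R$. The traces therefore converge almost everywhere along a subsequence. The same holds for $g$, and \eqref{eq:match} follows because $h^{-1}$ preserves null sets.

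Since $h$ carries $e^udx$ to $e^vdx$, Lemma~\ref{lem:exp}(i) and \eqref{eq:match} give
\[
F(x)=\int_0^xe^{-w\circ f}e^u=\int_0^{h(x)}e^{-w\circ g}e^v=G(h(x)),\qquad x\in\R.
\]
So $F\circ f^{-1}$ and $G\circ g^{-1}$ together define a continuous function $\Phi$ on $\C$, holomorphic off $\eta$. By Lemma~\ref{lem:exp}(i) and conformal invariance, $\Phi'$ is square integrable on bounded subsets of $\C\sm\eta$. Since $\eta$ is removable, $\Phi$ is entire.

We claim that $\Phi$ takes each value $c\in\C$ exactly once. Let $S_R$ be the upper semicircle from $R$ to $-R$, and $S_R^*$ the lower semicircle from $h(-R)$ to $h(R)$. The Jordan curves $f(S_R)\cup g(S_R^*)$ bound domains that exhaust $\C$ as $R\to\infty$. By Lemma~\ref{lem:exp}(iii), applied to the primitive $F-c$, this function has no zero on $S_R$ for large $R$, and the increment of its argument along $S_R$ tends to $\pi$. The same is true of $G-c$ along $S_R^*$, because by quasisymmetry the arcs $S_R^*/h(R)$ stay in a compact subset of $(\HH^*\cup\R)\sm\{0\}$. The total increment of $\arg(\Phi-c)$ is a multiple of $2\pi$, so it equals $2\pi$ for all large $R$. The argument principle proves the claim.

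An injective entire function is affine, so $\Phi'\equiv e^\kappa$ for some $\kappa\in\C$. Then $F'=e^\kappa f'$ and $G'=e^\kappa g'$. Taking absolute values in \eqref{eq:FG} shows that $\varphi=\Re(w+\kappa)\in\E(\C)$ satisfies \eqref{eq:uv}.
\end{proof}

\begin{rem}
Let $h$ be a locally absolutely continuous increasing homeomorphism of $\R$ fixing $0$, with $\log h'$ in the homogeneous space $H^{1/2}(\R)$. Taking $v=0$ and $u$ the harmonic extension of $\log h'$, we see that $h$ is the welding of a finite energy curve. This recovers the implication from \cite{ST,STW} that is an input to the proof in \cite{VW1}.
\end{rem}

\end{document}
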